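\documentclass[a4paper]{amsart}
\usepackage{amsthm,amsfonts,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}{Claim}[theorem]
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\md}{\ {\rm mod}\ 2}

\begin{document}

\title[Angular invariance of the multiplicity]{Angular invariance of the multiplicity of real and complex analytic sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the derivative in the Gau--Lipman Theorem, and in Sampaio's real version of it, can be replaced by a bound on an angle. A homeomorphism from a real analytic germ onto one of multiplicity $m$ preserves the multiplicity mod 2 if, on arbitrarily small links, it stays within a fixed angle less than $\pi/(2m)$ of a linear, or merely odd homogeneous, mapping. For complex germs and complex linear mappings, any fixed angle less than $\pi/2$ forces the multiplicities to be equal, however large they are. Both bounds are optimal.
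\end{abstract}

\maketitle

\section{Introduction}

Y.-N. Gau and J. Lipman \cite{GL} showed that two complex analytic germs have the same multiplicity if they correspond under an ambient homeomorphism which, together with its inverse, is real differentiable at the origin. J. E. Sampaio weakened the hypothesis and found the real counterpart.

\begin{theorem}[{\cite[Theorems 3.1 and 4.1]{S}}]\label{old}
Let $\varphi\colon (X,0)\to (Y,0)$ be a homeomorphism between analytic germs in $\R^N$ or in $\C^N$. Suppose that $\varphi(x)=Ax+o(\|x\|)$ for an $\R$-linear automorphism $A$. Then $m(X)\equiv m(Y)\md$ in the real case, and $m(X)=m(Y)$ in the complex case.
\end{theorem}

Some hypothesis on $\varphi$ is needed. A negative answer to Zariski's question \cite{Z} on the topological invariance of the multiplicity of hypersurfaces has been announced in \cite{OAI}. Even bi-Lipschitz homeomorphisms can change the multiplicity of a complex germ \cite{BFSV} and the multiplicity mod 2 of a real one \cite{FJS2}.

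On the positive side, Sampaio \cite{S2} extended Theorem \ref{old} to a class of blow-spherical homeomorphisms. A. Fernandes, Z. Jelonek and Sampaio \cite{FJS} proved that subanalytic arc-analytic bi-Lipschitz homeomorphisms preserve the multiplicity mod 2. This settled a conjecture from \cite{FKP}, whose hypersurface case is due to G. Valette \cite{V}. G. Comte \cite{Co} proved that the complex multiplicity is preserved when the bi-Lipschitz constants are close to 1, how close depending on the multiplicities, and \cite{V} contains a real version of this. In all these positive results, $\varphi$ gives rise to a homeomorphism between the tangent cones.

Our aim is to replace the derivative by an inequality, with the best constant. Put
\begin{equation}\label{theta}
\theta(\varphi,A)=\liminf_{r\to 0^+}\ \max_{x\in X,\ \|x\|=r}\angle\big(\varphi(x),A(x)\big).
\end{equation}
The hypothesis of Theorem \ref{old} gives $\theta(\varphi,A)=0$. We prove the following, for mappings $A$ that do not vanish on the tangent directions of $X$.
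\begin{itemize}
\item In the real case, $\theta(\varphi,A)<\pi/(2m(Y))$ implies $m(X)\equiv m(Y)\md$. Here $A$ may be any continuous odd homogeneous mapping (Theorem \ref{real}). The bound is optimal for every value of $m(Y)$, in every dimension and every positive codimension (Example \ref{sharp_real}).
\item In the complex case, $\theta(\varphi,A)<\pi/2$ implies $m(X)=m(Y)$ when $A$ is $\C$-linear (Theorem \ref{complex}). This bound is also optimal (Example \ref{sharp_complex}).
\end{itemize}
The norm of $\varphi(x)$ plays no role, only a sequence of links is involved, and the tangent cones need not be homeomorphic. A special case is a Rouch\'e theorem for multiplicities: a homeomorphism between complex germs such that
$$
\limsup_{x\to 0}\frac{\|\varphi(x)-x\|}{\|x\|}<1
$$
preserves the multiplicity. A different Rouch\'e criterion, which concerns the equations of hypersurfaces, appears in \cite{EG}.

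For complex germs and $\R$-linear $A$ we prove two further statements, each containing the complex case of Theorem \ref{old} (Theorem \ref{rlinear}). In the more general setting of the second one we do not obtain the optimal bound.

The proofs adapt several known ideas. The antipodal mapping is used to control the parity in \cite{V,FJS}. The device of maximizing a polynomial to stay away from its zeros comes from work of Ortega-Moreno and Zhao on planks, in the form given in \cite{GKP}; we apply it to the Chow form. Passing to a product and using the topology of affine varieties is a familiar step in connectedness theorems \cite{FL}; here one factor of the product is conjugated.

Section \ref{prelim} collects what we need on tangent cones and degrees. Section \ref{sec_real} treats real germs and includes an explicit real version of Comte's theorem in any codimension. Section \ref{sec_complex} treats complex germs.

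\section{Preliminaries}\label{prelim}

All germs are taken at the origin and have pure dimension $d\geq 1$. For a real germ $X\subset\R^n$ this means that its complexification $X_\C$ has pure dimension $d$, and we put $m(X)=m(X_\C)$. We have $X_\C\cap\R^n=X$. For the complex multiplicity we refer to \cite{Ch}.

\begin{definition}
The {\bf link} of radius $r$ is $X(r)=\{x\in X;\ \|x\|=r\}$. We denote by $C_X$ the set of limits of sequences $x_i/\|x_i\|$ with $x_i\in X\setminus\{0\}$ and $x_i\to 0$. The {\bf tangent cone} $C(X,0)$ is the cone over $C_X$.
\end{definition}

\begin{remark}\label{cones}
By the curve selection lemma, each $v\in C_X$ is the limiting direction of a continuous arc in $X$ issuing from $0$. Hence $r^{-1}X(r)\to C_X$ in the Hausdorff metric as $r\to 0$.

If $X$ is complex, then $C(X,0)$ is an algebraic cone of pure dimension $d$. Its irreducible components $Z_j$ carry positive integers $k_j$ such that $m(X)=\sum k_j\,m(Z_j)$ \cite[p.~133]{Ch}. In particular, the degree of the reduced cone $C(X,0)$ is at most $m(X)$. We call $\sum k_jZ_j$ the {\bf tangent cycle} of $X$.
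\end{remark}

\begin{definition}
A continuous mapping $A$ from the ambient space of $X$ to a Euclidean space is {\bf admissible} for $X$ if $A(tx)=tA(x)$ for all $t\geq 0$ and $A$ has no zero on $C_X$. It is {\bf odd} if $A(-x)=-A(x)$. For admissible $A$ and a homeomorphism $\varphi\colon (X,0)\to(Y,0)$, with $Y$ in the target of $A$, we define $\theta(\varphi,A)$ by \eqref{theta}. Angles are taken in $[0,\pi]$.
\end{definition}

\subsection{Degree on the link}
Put $(\Lambda,e)=(\Z/2,d)$ in the real case and $(\Lambda,e)=(\Z,2d)$ in the complex case. By \cite{BH}, $X$ has a fundamental class with coefficients in $\Lambda$. Through the local conic structure it gives, for small $r$, a class
$$
[X(r)]\in \widetilde H_{e-1}(X(r);\Lambda)\cong H_e(X,X\setminus\{0\};\Lambda).
$$

\begin{definition}
The {\bf degree} of a continuous mapping $g\colon X(r)\to\R^e\setminus\{0\}$ is $\deg g=g_*[X(r)]\in\widetilde H_{e-1}(\R^e\setminus\{0\};\Lambda)=\Lambda$. It depends only on the homotopy class of $g$. If $g$ is continuous and has no zero on a punctured neighborhood of $0$ in $X$, then the degree of $g|_{X(r)}$ is the same for all small $r$, and we denote it by $\deg(g,X)$.
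\end{definition}

\begin{remark}\label{degree}
We use the following standard properties.
\begin{enumerate}
\item[(i)] If $g\colon(X,0)\to(\R^e,0)$ is smooth and $g^{-1}(0)=\{0\}$, then $\deg(g,X)$ is the number of preimages near $0$ of a small generic value. They are counted mod 2 in the real case and with signs in the complex case.
\item[(ii)] Let $\varphi\colon(X,0)\to(Y,0)$ be a homeomorphism. In the real case it preserves the fundamental class, since that class is determined by its restrictions to a dense set of $d$-dimensional manifold points. Thus $\deg(g\circ\varphi,X)=\deg(g,Y)$. In the complex case $\varphi$ maps irreducible components onto irreducible components \cite[Lemma A.8]{GL}. If $X$ is irreducible, then $H_{2d}(X,X\setminus\{0\};\Z)\cong\Z$, so $\deg(g\circ\varphi,X)=\pm\deg(g,Y)$, with a sign independent of $g$.
\item[(iii)] Let $X\subset\C^n$ be complex. Let $\mathcal F_k$ be the set of $d$-tuples of forms of degree $k\geq 1$ having no common zero on $C_X$. This is a non-empty Zariski open set, so it is connected and $\deg(F,X)$ is constant for $F\in\mathcal F_k$. For $(P_1,\dots,P_d)\in\mathcal F_1$ the degree is $m(X)$, by the definition of the multiplicity. Taking $F=(P_1^k,\dots,P_d^k)$, we get $\deg(F,X)=k^d\,m(X)$ for all $F\in\mathcal F_k$.
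\end{enumerate}
\end{remark}

\section{The optimal angle for real analytic sets}\label{sec_real}

\begin{theorem}\label{real}
Let $X\subset\R^n$ and $Y\subset\R^p$ be real analytic germs and let $\varphi\colon(X,0)\to(Y,0)$ be a homeomorphism. Let $A\colon\R^n\to\R^p$ be odd and admissible for $X$. If
$$
\theta(\varphi,A)<\frac{\pi}{2m(Y)},
$$
then $m(X)\equiv m(Y)\md$. When $A$ is linear and injective, $m(Y)$ may be replaced in the inequality by $\min\{m(X),m(Y)\}$.
\end{theorem}

\begin{proof}
The germs have the same dimension $d$. We first compute the parity by means of an arbitrary odd mapping.

\begin{claim}\label{odd}
If $g\colon\R^n\to\R^d$ is odd and admissible for $X$, then $\deg(g,X)\equiv m(X)\md$.
\end{claim}
\begin{proof}[Proof of Claim \ref{odd}]
Choose $c>0$ with $\|g\|>c$ on $C_X$. Approximate $g$ on $\Sp^{n-1}$ by a polynomial mapping, take its odd part, and multiply the homogeneous terms by powers of $\|x\|^2$. This gives a $d$-tuple $F$ of real forms of one odd degree $k$ with $\|F-g\|<c$ on $\Sp^{n-1}$. Real tuples are Zariski dense in the space of complex tuples. So, after a small real perturbation, $F$ belongs to the set $\mathcal F_k$ of Remark \ref{degree} (iii) for $X_\C$. For small $r$, the segment from $g(x/r)$ to $F(x/r)$ avoids $0$ for all $x\in X(r)$. Hence $\deg(g,X)=\deg(F,X)$.

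Near the origin, $F\colon X_\C\to\C^d$ is a branched covering with $k^dm(X)$ sheets. Its discriminant is nowhere dense in $\R^d$. The fiber over a small real point outside the discriminant is invariant under conjugation, so the number of its real points is congruent to $k^dm(X)$, and thus to $m(X)$. These real points are regular $d$-dimensional points of $X$ at which $F|_X$ is a local diffeomorphism. The claim follows from Remark \ref{degree} (i).
\end{proof}

Next we find a projection whose kernel is far from a given cone. For an orthonormal frame $\xi=(\xi_1,\dots,\xi_d)$ in $\R^p$ we write $P_\xi(v)=(\xi_1\cdot v,\dots,\xi_d\cdot v)$.

\begin{claim}\label{chow}
Let $Z\subset\C^p$ be an algebraic cone of pure dimension $d$ and degree at most $\mu$. There is an orthonormal frame $\xi$ in $\R^p$ such that
$$
\|P_\xi(v)\|\geq \sin\Big(\frac{\pi}{2\mu}\Big)\|v\|\qquad\text{for all } v\in Z\cap\R^p .
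$$
\end{claim}
\begin{proof}[Proof of Claim \ref{chow}]
We may assume that $\mu=\deg Z$. Let $R(\xi_1,\dots,\xi_d)$ be the Chow form of $Z$ \cite[Chapter 3]{GKZ}. It is a non-zero polynomial, homogeneous of degree $\mu$ in each $\xi_i\in\C^p$. It vanishes exactly when the linear forms $z\mapsto\xi_i\cdot z$ have a common zero on $Z\setminus\{0\}$, and it satisfies $R(h\xi)=(\det h)^\mu R(\xi)$ for $h\in GL_d(\C)$. Some real tuple has $R\neq0$, and by Gram--Schmidt so does some real orthonormal frame. Let $\xi$ maximize $|R|$ among real orthonormal frames.

Let $v\in Z\cap\R^p$ be a unit vector and write $\|P_\xi(v)\|=\sin\alpha$ with $\alpha\in[0,\pi/2]$. We have $\alpha>0$ because $R(\xi)\ne0$, and we may assume $\alpha<\pi/2$. Replacing $\xi$ by $h\xi$ with $h\in O(d)$ changes neither $|R(\xi)|$ nor $\alpha$. So we may assume that $v=\sin\alpha\,\xi_1+\cos\alpha\,\eta$, where $\eta$ is a unit vector orthogonal to all the $\xi_i$. The frames
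$$
\xi(t)=(\cos t\,\xi_1-\sin t\,\eta,\ \xi_2,\dots,\xi_d)
$$
are orthonormal, and $P_{\xi(\alpha)}(v)=0$. Therefore $T(t)={\rm Re}\big(R(\xi(t))/R(\xi)\big)$ is a real trigonometric polynomial of degree at most $\mu$ with $|T|\leq 1=T(0)$ and $T(\alpha)=0$. By a classical lemma of M. Riesz (see \cite[Lemma 2.1]{GKP}), the zeros of such a polynomial are at distance at least $\pi/(2\mu)$ from any point where $|T|$ is maximal. Hence $\alpha\geq\pi/(2\mu)$.
\end{proof}

We apply Claim \ref{chow} to $Z=C(Y_\C,0)$ with $\mu=m(Y)$. If $A$ is linear and injective and $m(X)<m(Y)$, we take instead $Z=A_\C(C(X_\C,0))$ and $\mu=m(X)$. Let $P=P_\xi$, and for $y\neq0$ let $a(y)=\arcsin(\|Py\|/\|y\|)$ be the angle between $y$ and $\ker P$. Note that $|a(y)-a(y')|\leq\angle(y,y')$.

Choose $\theta(\varphi,A)<\theta_1<\theta_2<\pi/(2\mu)$, and $r_j\to0$ such that $\angle(\varphi(x),A(x))<\theta_1$ on $X(r_j)$. For large $j$ and all $x\in X(r_j)$ we have $a(\varphi(x))>\theta_2$ with the first choice of $Z$, and $a(A(x))>\theta_2$ with the second. In both cases,
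\begin{equation}\label{segment}
y\neq 0\ \text{ and }\ a(y)>\theta_2-\theta_1\quad\text{for all $y$ in the segment }[\varphi(x),A(x)].
\end{equation}

Every $v\in C_X$ is a limit of points $x_j/r_j$ with $x_j\in X(r_j)$, so \eqref{segment} shows that $P\circ A$ is admissible for $X$. Given $w\in C_Y$, take an arc in $Y$ with limiting direction $w$. Its preimage under $\varphi$ meets $X(r_j)$ for all large $j$. Thus $w$ is a limit of directions of points $\varphi(x_j)$ with $x_j\in X(r_j)$, and \eqref{segment} shows that $P$ is admissible for $Y$. Finally, by \eqref{segment}, $P\circ A$ and $P\circ\varphi$ are homotopic as mappings $X(r_j)\to\R^d\setminus\{0\}$. Using Claim \ref{odd} for $X$ and for $Y$, and Remark \ref{degree} (ii), we obtain
$$
m(X)\equiv\deg(P\circ A,X)=\deg(P\circ\varphi,X)=\deg(P,Y)\equiv m(Y)\md. \qedhere
$$
\end{proof}

The case $\theta=0$ already contains the real part of Theorem \ref{old}, with a weaker condition on the derivative. It also contains the conjecture of \cite{FKP}, first proved in \cite{FJS}, in its ambient form and without subanalyticity.

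\begin{corollary}
Let $\varphi\colon(X,0)\to(Y,0)$ be a homeomorphism of real analytic germs. Then $m(X)\equiv m(Y)\md$ in each of the following cases.
\begin{enumerate}
\item[(a)] $\varphi(x)=Ax+o(\|x\|)$ on $X$, where $A$ is linear and $\ker A\cap C(X,0)=\{0\}$.
\item[(b)] $\varphi$ is the restriction of a bi-Lipschitz germ of $(\R^n,0)$ for which the two-sided limit $A(v)=\lim_{t\to0}\varphi(tv)/t$ exists for every $v$. This holds, for instance, if the bi-Lipschitz germ is arc-analytic.
\end{enumerate}
\end{corollary}
\begin{proof}
In (b), the mappings $v\mapsto\varphi(tv)/t$ are uniformly bi-Lipschitz, so they converge uniformly on the unit sphere, and $A$ is odd and admissible. In both cases $\theta(\varphi,A)=0$.
\end{proof}

Positive angles give an explicit real version of Comte's theorem. The constant depends neither on the dimension nor on the codimension.

\begin{corollary}
Let $\varphi\colon(X,0)\to(Y,0)$ be a homeomorphism of real analytic germs such that
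$$
\ell\|x-x'\|\leq\|\varphi(x)-\varphi(x')\|\leq K\ell\|x-x'\|\qquad(x,x'\in X)
$$
for some $\ell>0$. Let $m\geq2$ be an integer with $m\geq\min\{m(X),m(Y)\}$. If $K<1/\cos(\pi/(2m))$, then $m(X)\equiv m(Y)\md$.
\end{corollary}
\begin{proof}
We may assume that $m(Y)\leq m$ and $\ell=1$. Extend $\varphi$ to a Lipschitz mapping on $\R^n$, and choose $r_j\to0$ such that $\varphi(r_jv)/r_j$ converges uniformly on $\Sp^{n-1}$ to a mapping $\psi$. By Remark \ref{cones}, $1\leq\|\psi\|\leq K$ on $C_X$, and $\|\psi(v)-\psi(-v)\|\geq2$ whenever $\pm v\in C_X$.

For such $v$, let $\gamma=\angle(\psi(v),\psi(-v))$. Since $K<\sqrt2$, the law of cosines gives first $\cos\gamma<0$ and then $4\leq 2K^2(1-\cos\gamma)$. Thus $\angle(\psi(v),-\psi(-v))=\pi-\gamma\leq2\arccos(1/K)$.

Fix $\alpha$ with $\arccos(1/K)<\alpha<\pi/(2m)$. By compactness, $C_X$ has a neighborhood $W$ in $\Sp^{n-1}$ on which $\psi\neq0$, and such that $\angle(\psi(v),-\psi(-v))<2\alpha$ whenever $v\in C_X$ and $-v\in W$. Take a continuous $\chi\colon\Sp^{n-1}\to[0,1]$ supported in $W$ and equal to $1$ on $C_X$. Put $u=\chi\psi/\|\psi\|$, and let $A$ be the homogeneous extension of $u(v)-u(-v)$. For $v\in C_X$ we have $A(v)=u(v)+sw$, where $0\le s\le 1$ and $u(v),w$ are unit vectors making an angle less than $2\alpha$. So $A(v)\neq0$ and $\angle(A(v),\psi(v))\leq\alpha$. Hence $A$ is odd and admissible and $\theta(\varphi,A)\leq\alpha$. Theorem \ref{real} applies.
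\end{proof}

The bound in Theorem \ref{real} cannot be improved, even for ambient homeomorphisms and $A={\rm id}$.

\begin{example}\label{sharp_real}
Fix $m\geq1$ and put $\delta=\pi/m$. In $\R^2=\C$, let $Y_0$ be the union of the $m$ lines $\R e^{ij\delta}$. Let $\Gamma_j$ be the cusp $\{y^2=x^3\}$ rotated by the angle $(j+\frac12)\delta$. Define
$$
X_0=\begin{cases}
\Gamma_0\cup\Gamma_2\cup\dots\cup\Gamma_{2m-2}, & m\text{ odd},\\
\R e^{i\delta/2}\cup(\Gamma_1\cup\Gamma_3\cup\dots\cup\Gamma_{m-1})\cup(\Gamma_{m+2}\cup\Gamma_{m+4}\cup\dots\cup\Gamma_{2m-2}), & m\text{ even},
\end{cases}
$$
where the last group is empty if $m=2$. Then $m(Y_0)=m$, while $m(X_0)=2m$ for odd $m$ and $m(X_0)=2m-1$ for even $m$. The parities always differ.

For small $r$, the link $X_0(r)$ consists of $2m$ points $re^{i\alpha_j(r)}$. Here the $\alpha_j$ are continuous, $\alpha_0<\dots<\alpha_{2m-1}<\alpha_0+2\pi$, and $|\alpha_j(r)-j\delta|\to\delta/2$ as $r\to0$. Let $h_r$ be the piecewise affine homeomorphism of $\R/2\pi\Z$ with $h_r(\alpha_j(r))=j\delta$. Then $\varphi_0(re^{i\alpha})=re^{ih_r(\alpha)}$ is a norm-preserving germ of a homeomorphism of the plane, and $\varphi_0(X_0)=Y_0$.

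Given $N>d\geq1$, take $X=X_0\times\R^{d-1}\times\{0\}$ and $Y=Y_0\times\R^{d-1}\times\{0\}$ in $\R^N$, and $\varphi=\varphi_0\times{\rm id}$. The multiplicities do not change. Since $\varphi_0$ preserves norms, the angle between $\varphi(x,z)$ and $(x,z)$ is at most that between $\varphi_0(x)$ and $x$. Therefore $\theta(\varphi,{\rm id})=\pi/(2m)$, while $m(Y)=m\leq m(X)$ and $m(X)\not\equiv m(Y)\md$.
\end{example}

\begin{example}
Let $X=\{y^2=x^4\}$, $Y=\{4y^2=x^2\}$ and $\varphi(x,\pm x^2)=(x,\pm x/2)$. Then $\theta(\varphi,{\rm id})=\arctan\frac12<\pi/4$, so Theorem \ref{real} applies. The tangent cones are one line and two lines, so no homeomorphism $X\to Y$ satisfies the hypothesis of Theorem \ref{old} or is bi-Lipschitz. The same formulas over $\C$ give an example for Theorem \ref{complex} below.
\end{example}

\section{The optimal angle for complex analytic sets}\label{sec_complex}

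Over $\C$ the bound does not depend on the multiplicity. We write $\langle a,b\rangle=\sum a_i\overline{b_i}$. Let $\theta_\C(\varphi,A)$ be defined as in \eqref{theta}, but with the angle between complex lines, $\arccos\big(|\langle a,b\rangle|/(\|a\|\|b\|)\big)$. Clearly $\theta_\C\leq\theta$.

\begin{theorem}\label{complex}
Let $X\subset\C^n$ and $Y\subset\C^p$ be complex analytic germs of dimension $d$ and let $\varphi\colon(X,0)\to(Y,0)$ be a homeomorphism. Let $A\colon\C^n\to\C^p$ be $\C$-linear, with $\ker A\cap C(X,0)=\{0\}$. Suppose that
\begin{enumerate}
\item[(a)] $\theta(\varphi,A)<\pi/2$, or
\item[(b)] $d\geq2$ and $\theta_\C(\varphi,A)<\pi/2$.
\end{enumerate}
Then $m(X)=m(Y)$.
\end{theorem}

The hypotheses pass to the irreducible components, which $\varphi$ matches, and the multiplicity is additive over them. So the theorem is the case $B={\rm id}$ of the next result.

\begin{proposition}\label{core}
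Let $\varphi\colon(X,0)\to(Y,0)$ be a homeomorphism between irreducible germs $X\subset\C^n$ and $Y\subset\C^p$ of dimension $d$. Let $B$ be an $\R$-linear automorphism of $\C^n$ such that $C_1=B(C(X,0))$ is a complex algebraic cone. Let $A\colon\C^n\to\C^p$ and $P_1\colon\C^n\to\C^d$ be $\C$-linear mappings without zeros on $C_1\setminus\{0\}$. If {\rm (a)} or {\rm (b)} holds with $AB$ in place of $A$, then $\deg(P_1B,X)=\pm m(Y)$.
\end{proposition}

\begin{proof}
Put $C_2=C(Y,0)$. Both $C_1$ and $C_2$ have pure dimension $d$. Let $M_i$ be the set of unit vectors of $C_i$, and choose a $\C$-linear $P_2\colon\C^p\to\C^d$ with no zero on $M_2$. Consider
$$
\Omega=\{(x,y)\in M_1\times M_2;\ \langle Ax,y\rangle\text{ is real and positive}\}.
$$

\begin{claim}\label{affine}
The mappings $(x,y)\mapsto P_1x$ and $(x,y)\mapsto P_2y$ from $\Omega$ to $\C^d\setminus\{0\}$ are homotopic.
\end{claim}
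\begin{proof}[Proof of Claim \ref{affine}]
We may assume $\Omega\ne\emptyset$. The circle acts on $\Omega$ by $\lambda(x,y)=(\lambda x,\lambda y)$. This makes $\Omega$ a principal circle bundle over
$$
U=\{([x],[y])\in\mathbb P(C_1)\times\mathbb P(C_2);\ \langle Ax,y\rangle\neq0\}.
$$
Indeed, given a point of $U$ and a unit representative $x$, exactly one unit representative $y$ has $\langle Ax,y\rangle>0$.

The conjugate set $\overline{C_2}=\{\bar y;\ y\in C_2\}$ is again an algebraic cone of dimension $d$. The substitution $w=\bar y$ identifies $U$ homeomorphically with
$$
\Big\{([x],[w])\in\mathbb P(C_1)\times\mathbb P(\overline{C_2});\ \sum_i (Ax)_i\,w_i\neq0\Big\}.
$$
This is the complement of a hyperplane section in the Segre embedding, so it is an affine algebraic set of complex dimension $2d-2$. By the theorem of Karchyauskas and Hamm \cite{Ka,Ha}, a possibly singular affine algebraic set of complex dimension $k$ has the homotopy type of a CW complex of dimension at most $k$. We use this with $k=2d-2$.

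Both mappings in the statement are equivariant, so they define sections of the fiber bundle $(\Omega\times(\C^d\setminus\{0\}))/\Sp^1\to U$. Its fiber is homotopy equivalent to $\Sp^{2d-1}$, hence $(2d-2)$-connected. By obstruction theory, any two sections of this bundle are homotopic. A homotopy of sections gives the required homotopy on $\Omega$.
\end{proof}

The compact semialgebraic set $M_i$ is a retract of a neighborhood in the unit sphere; let $\rho_i$ be a retraction. For $x\in X\setminus\{0\}$ near $0$, define
$$
u(x)=\rho_1\Big(\frac{Bx}{\|Bx\|}\Big)\in M_1,\qquad w(x)=\rho_2\Big(\frac{\varphi(x)}{\|\varphi(x)\|}\Big)\in M_2 .
$$
As $x\to0$, both $u(x)-Bx/\|Bx\|$ and $w(x)-\varphi(x)/\|\varphi(x)\|$ tend to $0$. So, on $X(r)$ with $r$ small, straight line homotopies and Remark \ref{degree} give
\begin{equation}\label{twodeg}
\deg(P_1u)=\deg(P_1B,X),\qquad \deg(P_2w)=\deg(P_2\circ\varphi,X)=\pm m(Y).
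\end{equation}

Put $h=\langle Au,w\rangle$. By hypothesis, there are arbitrarily small $r$ such that, on $X(r)$, we have ${\rm Re}\,h>0$ in case (a) and $h\neq0$ in case (b). Fix such an $r$ and let $\lambda=h/|h|\colon X(r)\to\Sp^1$. Since $\langle Au,\lambda w\rangle=|h|>0$, the pair $(u,\lambda w)$ maps $X(r)$ into $\Omega$. By Claim \ref{affine},
$$
\deg(P_1u)=\deg(\lambda P_2w).
$$

It remains to remove the factor $\lambda$. In case (a), $\lambda$ is homotopic to the constant $1$. In case (b) we have $H^{2d-2}(\Sp^{2d-1};\Z)=0$. By the K\"unneth formula, the multiplication $\Sp^1\times\Sp^{2d-1}\to\Sp^{2d-1}$ then induces the same homomorphism on $H^{2d-1}$ as the second projection. In both cases $\deg(\lambda P_2w)=\deg(P_2w)$, and \eqref{twodeg} completes the proof.
\end{proof}

\begin{example}\label{sharp_complex}
In $\C^3\times\C^{d-1}$, let $X=\{(t,0,0,z)\}$, $Y=\{(0,t^2,t^3,z)\}$ and $\varphi(t,0,0,z)=(0,t^2,t^3,z)$. Then $\langle\varphi(x),x\rangle=\|z\|^2$, so $\theta(\varphi,{\rm id})=\theta_\C(\varphi,{\rm id})=\pi/2$. Also $\limsup_{x\to 0}\|\varphi(x)-x\|/\|x\|=1$. Since $m(X)=1$ and $m(Y)=2$, the constants in Theorem \ref{complex} and in the Rouch\'e theorem of the Introduction are optimal.

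The restriction $d\geq2$ in (b) is necessary: for $X=\C$, $\varphi(t)=(t^2,t^3)$ and $At=(t,0)$, we have $\theta_\C(\varphi,A)=0$.
\end{example}

\subsection{Real linear mappings}
We need two known facts.

\begin{remark}\label{facts}
(i) If an $\R$-linear automorphism of $\C^N$ maps one complex algebraic cone onto another, then it maps each irreducible component onto an irreducible component of the same multiplicity. This is the linear case of \cite{GL}; see also the proof of \cite[Theorem 4.1]{S}.

(ii) The currents of integration over $r^{-1}X$ converge, as $r\to0$, to the tangent cycle $Z=\sum k_jZ_j$ \cite{Ki,Ch}. Effective conical cycles in $\C^N$ of given dimension and degree form a compact Chow variety, in which convergence implies convergence of the currents and of the supports \cite{Ch}.

Let $g\colon\C^N\to\C^d$ be admissible and smooth outside $0$. Let $\omega$ be a $2d$-form with compact support in $\C^d\setminus\{0\}$ and integral $1$. By Remark \ref{degree} (i), $\deg(g,X)$ is the integral of $g^*\omega$ over $r^{-1}X$ for small $r$, and the integration takes place in a fixed compact set. Consequently
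$$
\deg(g,X)=\deg(g,Z):=\sum k_j\deg(g,Z_j)=\int_Zg^*\omega .
$$
This number is locally constant on the open set of cycles for which $g$ is admissible.
\end{remark}

\begin{theorem}\label{rlinear}
Let $\varphi\colon(X,0)\to(Y,0)$ be a homeomorphism of complex analytic germs in $\C^N$ and let $A$ be an $\R$-linear automorphism of $\C^N$.
\begin{enumerate}
\item[(a)] Suppose that $A(C(X,0))=C(Y,0)$. If $\theta(\varphi,A)<\pi/2$, then $m(Y)\leq m(X)$. If also $\theta(\varphi^{-1},A^{-1})<\pi/2$, then $m(X)=m(Y)$.
\item[(b)] For all $N$, $M$ and $\kappa$ there is $\varepsilon=\varepsilon(N,M,\kappa)>0$ with the following property. If $m(X),m(Y)\leq M$, $\|A\|\|A^{-1}\|\leq\kappa$ and $\theta(\varphi,A)<\varepsilon$, then $m(X)=m(Y)$.
\end{enumerate}
\end{theorem}

\begin{proof}
(a) Let $X'$ be an irreducible component of $X$, with tangent cycle $\sum k_jZ_j$, and let $Y'=\varphi(X')$. The $Z_j$ are components of $C(X,0)$, so $A(C(X',0))$ is a complex cone by Remark \ref{facts} (i). Apply Proposition \ref{core} with $A$ in the role of $B$ and the identity in the role of $A$. Together with Remark \ref{facts}, it gives
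$$
m(Y')=\Big|\sum k_j\deg(P_1A,Z_j)\Big|\leq\sum k_j\,m(A(Z_j))=\sum k_j\,m(Z_j)=m(X').
$$
Summing over the components proves the first assertion. The second follows by symmetry.

(b) Suppose not. Passing to irreducible components, we find homeomorphisms $\varphi_\nu\colon X_\nu\to Y_\nu$ of irreducible germs, and automorphisms $A_\nu$, with $\theta(\varphi_\nu,A_\nu)\to0$ and $m(X_\nu)\neq m(Y_\nu)$. Normalize $\|A_\nu\|=1$. After taking a subsequence, the dimension $d$, the two multiplicities and the sign $\sigma$ of Remark \ref{degree} (ii) are constant. We may also assume that $A_\nu$ converges to an automorphism $A$, and that the tangent cycles of $X_\nu$ and $Y_\nu$ converge to cycles $Z$ and $Z'$. These have different degrees.

Let $E$ be the set of unit vectors of $A(|Z|)\cup|Z'|$. Let $g\colon\C^N\to\C^d$ be positively homogeneous of degree one, smooth outside $0$ and without zeros on $E$. For large $\nu$ there are arbitrarily small links of $X_\nu$ on which the segment $[\varphi_\nu(x),Ax]$ lies in a fixed conical neighborhood of $E$ where $g\neq0$. Hence $\deg(g\circ A,X_\nu)=\sigma\deg(g,Y_\nu)$. By Remark \ref{facts} (ii),
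$$
\deg(g\circ A,Z)=\sigma\deg(g,Z').
$$

The set $E$ is a compact polyhedron of dimension $2d-1$. Every mapping $E\to\C^d\setminus\{0\}$ is homotopic to the restriction of such a $g$. By Hopf's theorem, every class in $H^{2d-1}(E;\Z)$ is the pull-back of the generator by such a mapping. So the links of $A_*Z$ and $\sigma Z'$ have the same class in the free group $H_{2d-1}(E;\Z)$. Being of top dimension, they are equal as cycles. Thus $A(|Z|)=|Z'|$, and corresponding components have equal coefficients. By Remark \ref{facts} (i), $Z$ and $Z'$ have the same degree, a contradiction.
\end{proof}

Under the hypothesis of Theorem \ref{old}, $A$ maps $C(X,0)$ onto $C(Y,0)$ and both angles in (a) vanish. So each part of Theorem \ref{rlinear} contains the complex case of that theorem. The constant in part (b) is not explicit, and we do not know whether it can be chosen independently of $M$, as it can for $\C$-linear $A$.

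\end{document}
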